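\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Qm}{\mathbb Q}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\Fm}{\mathbb F}
\newcommand{\Am}{\mathbb A}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Ql}{\overline{\Qm}_l}
\newcommand{\OC}{\mathcal O}
\newcommand{\LC}{\mathcal L}
\newcommand{\EC}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\tm}{{\widetilde{\mathfrak m}}}
\newcommand{\rhob}{\overline\rho_{\m}}
\newcommand{\Hb}{\overline H}
\newcommand{\Kb}{{\overline K}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rem}{\smallskip\noindent\textit{Remark.~}}
\DeclareMathOperator{\gal}{Gal}
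\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Mazur's principle through the special fiber]{Mazur's principle in higher dimension:\\ a proof through the special fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer's version of Mazur's principle concerns an irreducible modulo $l$ Galois representation in the cohomology of a Kottwitz--Harris--Taylor Shimura variety. It provides an automorphic lifting whose monodromy operator at a given place has the same Jordan blocks as the residual one. We give a short proof, based on the localization sequence of the regular integral model and on an inequality between two multiplicities in a Jacquet module. The integral theory of nearby cycles is not needed, and neither is the KHT-typic hypothesis.
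\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a CM field $F$ containing an imaginary quadratic field $E$, and a unitary similitude group $G/\Qm$ of signature $(1,d-1),(0,d),\dots,(0,d)$ as in \S\ref{s-geo}. Let $v$ be a place of $F$, above a prime $p\neq l$ split in $E$, such that $GL_d(F_v)$ is a factor of $G(\Qm_p)$. Write $q$ for the cardinality of its residue field. We also fix an irreducible algebraic representation $\xi$ of $G$, a level $U^v$ away from $v$, and a maximal ideal $\m$ of the anemic Hecke algebra occurring in the cohomology of the Kottwitz--Harris--Taylor (KHT) Shimura varieties with these data. By a \emph{lifting} $\tm\subset\m$ we mean a system of Hecke eigenvalues reducing to $\m$ which occurs in the $\Ql$-cohomology, with level $U^v$ away from $v$ and any level at $v$. It has a Galois representation
\[
\rho_\tm:\gal(\overline F/F)\longrightarrow GL_d(\Ql),
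\]
which we normalize to be the one occurring in the cohomology. We write $\rhob$ for its semisimplified reduction.

\medskip
\noindent\textbf{Main assumptions.} \textit{Throughout the paper, as in \cite{boyer}:}
\begin{itemize}
\item[(H1)] \textit{the order of $q$ in $\Fm_l^\times$ is $>d$;}
\item[(H2)] \textit{$\rhob$ is absolutely irreducible;}
\item[(H3)] \textit{on the Weil group at $v$, the Jordan--H\"older factors of $\rhob$ are $d$ distinct characters, which may be ramified;}
\item[(H4)] \textit{$\m$ is KHT-free: the integral cohomology localized at $\m$ has no torsion.}
\end{itemize}

By (H1) we have $l>d$, so the monodromy operator $N_{\tm,v}$ of $\rho_\tm$ at $v$ reduces to the monodromy operator $\overline N_{\m,v}$ of $\rhob$. A Jordan block may be cut into smaller ones in the process. Let $\delta(\tm)$ be the largest number of cuts made in one block. For a character $\psi$ of the Weil group, $\Sp_t(\psi)$ is the indecomposable Weil--Deligne representation with characters $\psi,\psi\nu,\dots,\psi\nu^{t-1}$, where $\nu$ is the cyclotomic character.\footnote{As in \cite{TY}, we label a block by its first character. In \cite{boyer} it is labelled by its center.}

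\medskip
\noindent\textbf{Main results.}
\begin{itemize}
\item \textbf{Mazur's principle} (Theorem \ref{t-main}). \textit{If $t_1\geq\dots\geq t_r$ are the sizes of the Jordan blocks of $\overline N_{\m,v}$, then some lifting satisfies}
\[
\rho_{\tm,v}\simeq\Sp_{t_1}(\chi_{v,1})\oplus\dots\oplus\Sp_{t_r}(\chi_{v,r})
\]
\textit{with pairwise distinct characters $\chi_{v,i}$.}
\item (Proposition \ref{p-count}.) \textit{There are at least $1+\max_\tm\delta(\tm)$ liftings.}
\end{itemize}

On the automorphic side, the lifting in the first statement has level $U^v$ away from $v$, and its component at $v$ is induced from twisted Steinberg representations of $GL_{t_1},\dots,GL_{t_r}$. This component is unramified when $\rhob$ is unramified at $v$.

The first statement is the main theorem of Boyer's paper \cite[\S5]{boyer}. The second is the complement announced with it in the introduction of that paper; we treat it separately in \S\ref{s-count}. Boyer assumes in addition that $\m$ is KHT-typic, a semisimplicity property of the cohomology which we do not need. He shows in \cite{boyer-free} that (H4) follows from (H1) and (H2).

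\medskip
The proof in \cite{boyer} filters the integral nearby cycles by Harris--Taylor perverse sheaves and shows that the localized cohomology of each graded piece is torsion free. It then constructs an integral monodromy operator on the nearby cycles and computes its kernel modulo $l$. We replace these steps by the exact sequence
\[
H^{d-1}(Y)\longrightarrow H^{d-1}(X\setminus Y)\longrightarrow H^{d}_Y(X),
\]
where $X$ is the model with Drinfeld level structures over the strict henselization at $v$, and $Y$ is its special fiber. After localization at $\m$, the middle term is the space of inertia invariants in the cohomology. Two ingredients control the outer terms.
\begin{itemize}
\item The Newton strata of $Y$ are parabolically induced, and Frobenius acts on them as an element of the Levi subgroup.
\item Since $X$ is regular, $H^*_Y(X)$ is dual to $H^*(Y)$.
\end{itemize}
They lead to the \textbf{main observation} (Corollary \ref{c-main}), which says roughly the following. \textit{In the Jacquet module of the $\chi$-part of the inertia invariants, an exponent $(\dots,\chi,\chi\nu,\dots)$ has multiplicity at most that of $(\dots,\chi\nu,\chi,\dots)$.} The second exponent can only come from a lifting whose monodromy does not link $\chi$ to $\chi\nu$. Thus a link which disappears modulo $l$ can be removed.

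Besides standard facts on \'etale cohomology, class field theory and Jacquet functors, the proof uses Gabber's absolute purity theorem and the results (G1)--(G3) of Harris--Taylor and Taylor--Yoshida recalled in \S\ref{s-geo}. No result of \cite{boyer} is used.

\medskip
For modular curves, comparing inertia invariants with the special fiber is Mazur's own argument \cite[\S6]{ribet}. Jarvis \cite{jarvis} and Fujiwara \cite{fujiwara-level} carried it over to Shimura curves, and our proof can be seen as an extension of it to all dimensions. The unitary surfaces were treated by Helm \cite{helm}, and at inert primes by Fu \cite{fu}, with the weight spectral sequence. For general $d$, see \cite{boyer-mazur}, corrected in \cite[\S6]{boyer}, and the later paper \cite{boyer-ihara}; both use nearby cycles. Automorphy lifting theorems also produce liftings with prescribed local behavior \cite{gee,BLGGT}, under further hypotheses at $l$ and on the image of $\rhob$.

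Several other ideas below are borrowed. From \cite{boyer} we keep the plan of choosing a minimal lifting and testing a broken link on a copy of $\rhob$ in the socle. The induced structure of the strata goes back to \cite{boyer-drinfeld}. The description of regular principal series by orderings is due to Zelevinsky \cite{zelevinsky} and Rodier \cite{rodier}. Yang \cite{yang} uses it, together with the categorical local Langlands correspondence, to prove Ihara's lemma and level raising for definite unitary groups. Lemma \ref{l-abelian} is the usual argument for semistable objects, as in \cite{king}.

\section{KHT Shimura varieties and their special fibers}\label{s-geo}

Put $K=F_v$ and $\Gamma=GL_d(K)$, and let $\Gamma_n$, $n\geq1$, be the principal congruence subgroups. Let $W\supset I$ be the Weil and inertia groups of $K$, and let $I'$ be the kernel of $I\to\Zm_l(1)$, a group of pro-order prime to $l$. Choose a generator $\tau$ of a pro-$l$ Sylow subgroup of $I$ and a geometric Frobenius element $\phi$ with $\phi^{-1}\tau\phi=\tau^q$. We identify characters of $W$ and of $K^\times$, with $\phi$ corresponding to a uniformizer. Thus $\nu=|\cdot|$ and $\nu(\phi)=q^{-1}$. Coefficients will be $k=\overline\Fm_l$, or the ring of integers $\OC\ni q^{1/2}$ of a large enough finite extension of $\Qm_l$.

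The group $G$ is that of \cite[\S I.7]{HT}. It is attached to a division algebra $B/F$ of dimension $d^2$, split at $v$, with an involution of the second kind. If $u$ is the place of $E$ below $v$, then
\[
G(\Qm_p)=\Qm_p^\times\times\Gamma\times\prod_{v'\mid u,\ v'\neq v}(B_{v'}^{\mathrm{op}})^\times .
\]
The level is $U^v=U^p\times\Zm_p^\times\times\prod U_{v'}$, with $U^p$ sufficiently small and the $U_{v'}$ principal congruence subgroups. Let $S\ni p,l$ be a finite set of primes outside which $U^p$ is hyperspecial, and $\Tm^S$ the spherical Hecke algebra away from $S$. Denote by $X_n$ the Harris--Taylor model of level $U^v\Gamma_n$, base changed to the ring of integers of $K^{\nr}$, and by $Y_n$ its special fiber.

\medskip
\noindent\textbf{(G1)} \cite[\S III.4]{HT}. \textit{The scheme $X_n$ is regular, projective and flat, with smooth generic fiber of dimension $d-1$. The maps $X_{n'}\to X_n$ are finite and flat, and are Galois with group $\Gamma_n/\Gamma_{n'}$ on generic fibers. The group $\Qm_p^\times\times\Gamma$ acts on the tower. Shrinking $U^p$ gives finite \'etale covers, on whose limit $G(\Am^{\infty,p})$ acts.}

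\medskip
By a \emph{coefficient system} $\LC$ we mean a continuous representation of $U^p\,G(\Am^{\infty,S})$ on a finite free module over $k$ or $\OC$. It defines a local system on each $X_n$. An example is the lattice $V_\xi$ attached to $\xi$. When the index $n$ is omitted from a cohomology group, we take the direct limit over $n$. The limit has commuting actions of $\Tm^S$, $\Qm_p^\times\times\Gamma$ and $W$.

These limits are admissible representations of $\Gamma$, whose $\Gamma_n$-invariants are the groups at level $n$. Indeed, the normal scheme $X_n$ is the quotient of $X_{n'}$ by the $p$-group $\Gamma_n/\Gamma_{n'}$, so $\LC$ is the direct summand of invariants in the direct image of $\LC|_{X_{n'}}$.

\begin{nota}
Let $z$ be the central element $q^{-1}$ of the factor $\Qm_p^\times$. We twist the action of $W$ on all cohomology groups, leaving $I$ unchanged and letting $\phi$ act as $\phi z^{-1}$.

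Let $\psi:W\to k^\times$ be a character. If $V$ is a union of $W$-modules of finite type over $k$ or $\OC$, then $V[\psi]$ is the direct summand on which $I'$ acts by $\psi$, or by its Teichm\"uller lift, and on which all the eigenvalues of $\phi$ reduce to $\psi(\phi)$. The functor $V\mapsto V[\psi]$ is exact.
\end{nota}

For $1\leq h\leq d$, let $Y_n^{=h}$ be the Newton stratum where the connected part of the universal one-dimensional Barsotti--Tate module has height $h$. The unions $Y_n^{\geq h}$ are closed, and $Y_n^{\geq1}$ is the whole special fiber. Let $Z_n^h\subset Y_n^{=h}$ be the open and closed part where the kernel of the level structure is spanned by the first $h$ basis vectors. Let $P_h\subset\Gamma$ be the corresponding parabolic subgroup, with $P_d=\Gamma$.

\medskip
\noindent\textbf{(G2)} \cite[\S\S IV.1--IV.2]{HT}. \textit{With unnormalized induction,}
\[
H^j_c(Y^{=h},\LC)=\ind_{P_h}^\Gamma H^j_c(Z^h,\LC).
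\]
\textit{On $H^j_c(Z^h,\LC)$ the unipotent radical of $P_h$ acts trivially, and $g\in GL_h(K)$ acts as $\phi^{-\val\det g}$.}

\medskip
This comes from the action on the reduced schemes $Z^h_n$, so it holds for any $\LC$. The last assertion is the congruence relation: in a one-dimensional formal group, the only subgroup of order $q$ is the kernel of the $q$-Frobenius.

\medskip
\noindent\textbf{(G3)} \cite[\S\S VI.2, VII.1]{HT}, \cite[Theorem A and \S2]{TY}. \textit{Under} (H2), \textit{the group $H^j(X_\Kb,V_\xi)_\m\otimes\Ql$ vanishes for $j\neq d-1$. For $H:=H^{d-1}(X_\Kb,V_\xi)_\m$ we have}
\[
H\otimes\Ql=\bigoplus_{\tm\subset\m}\pi_{\tm,v}\otimes M_\tm .
\]
\textit{Here $M_\tm\neq0$ is a finite successive extension of copies of $\rho_\tm$, and $\pi_{\tm,v}$ is an irreducible essentially tempered representation of $\Gamma$. The Frobenius semisimple Weil--Deligne representation of $\rho_\tm$ at $v$ is pure, and for the twisted action it is $\rec(\pi_{\tm,v}^\vee\otimes|\det|^{(1-d)/2})$.}

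\rem The element $z$ acts on the summand indexed by $\tm$ through the central character. The reduction of this scalar depends only on $\m$, by Chebotarev's theorem applied to the restriction of that character to $\Am_E^\times$. So our convention twists all the $\rho_\tm|_W$ by congruent unramified characters, which does not affect the statements to be proved.

\medskip
Put $\Hb=H\otimes k$. By (G3) and (H4),
\begin{equation}\label{e-middle}
H^{d-1}(X_\Kb,V_\xi\otimes k)_\m=\Hb,\qquad H^j(X_\Kb,V_\xi\otimes k)_\m=0\quad\text{for }j\neq d-1.
\end{equation}
Proper base change gives $H^j(X,\LC)=H^j(Y,\LC)$. The localization and Hochschild--Serre sequences therefore read
\begin{gather}
\cdots\to H^j_Y(X,\LC)\to H^j(Y,\LC)\to H^j(X_{K^{\nr}},\LC)\to H^{j+1}_Y(X,\LC)\to\cdots,\label{e-loc}\\
0\to H^{j-1}(X_\Kb,\LC)_I(-1)\to H^j(X_{K^{\nr}},\LC)\to H^j(X_\Kb,\LC)^I\to0.\label{e-HS}
\end{gather}

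\begin{lemma}\label{l-dual}
For $\LC$ over $k$, there is a $\Gamma\times W$-equivariant isomorphism
\[
H^j_Y(X,\LC)\simeq H^{2d-j}(Y,\LC^\vee)^\vee(-d),
\]
where the outer $\vee$ is the smooth dual. The same holds for $\LC$ over $\OC$ after inverting $l$.
\end{lemma}

\begin{proof}
Let $f$ be the structure map of $X_n$. Absolute purity \cite{fujiwara-purity} states that $i^!k=k(-c)[-2c]$ for a closed immersion $i$ of codimension $c$ between regular schemes on which $l$ is invertible. Applied to a projective embedding of $X_n$, it gives $f^!k=k(d-1)[2d-2]$. Hence, for $\iota:Y_n\to X_n$, the dualizing complex of $Y_n$ is $\iota^!k(d)[2d]$. By Verdier duality, on each connected component the cup product
\[
H^j_{Y_n}(X_n,\LC)\times H^{2d-j}(Y_n,\LC^\vee)\longrightarrow H^{2d}_{Y_n}(X_n,k)
\]
is a perfect pairing with values in a line.

Since $\dim Y_n=d-1$, the sequences \eqref{e-loc} and \eqref{e-HS} identify the target with $H^{2d-2}(X_{n,\Kb},k)_I(-1)$. Map it to $k(-d)$ by the trace of the generic fiber divided by $[\Gamma_1:\Gamma_n]$, which is a power of $p$. This map is nonzero on each component. As in Poincar\'e duality for the tower of generic fibers, these normalized traces are compatible with pullback, invariant under $\Qm_p^\times\times\Gamma$, and $W$-equivariant. We conclude by passing to the limit. The proof with rational coefficients is the same.
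\end{proof}

The next lemma will reduce ramified characters to the trivial one.

\begin{lemma}\label{l-twist}
Let $\chi:K^\times\to k^\times$ be a smooth character, identified with its Teichm\"uller lift. For every coefficient system $\LC$, there is a twist $\LC'$ of $\LC$ by a character of finite order such that, as $\Tm^S[\Gamma\times W]$-modules,
\[
H^j(X_\Kb,\LC')\simeq H^j(X_\Kb,\LC)\otimes\bigl((\chi\circ\det)\boxtimes\chi^{-1}\bigr)\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Finitely many local characters of finite order are always components of a Hecke character of finite order \cite[Chapter X]{AT}. So there is such a character $\theta$ of $\Am_F^\times/F^\times$ which equals $\chi$ at $v$ and is trivial at the other places above $p$. Let $\varepsilon=\theta\circ\Nrd$, a character of $G(\Am)$ trivial on $G(\Qm)G(\mathbb R)$. It defines a locally constant invertible function on the geometric generic fiber of the full tower. On this function $G(\Am^\infty)$ acts by $\varepsilon$. In particular $z$ acts trivially and $\Gamma$ acts by $\chi\circ\det$. By the reciprocity law for connected components \cite{deligne-shimura}, $W$ acts on it by $\chi^{-1}$. (The sign can be read off from (G2), with $h=d$ and $\chi$ unramified.) Multiplication by this function gives the isomorphism, with $\LC'=\LC\otimes\varepsilon^{-1}$.
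\end{proof}

\section{Balanced representations of $GL_d(K)$}\label{s-rep}

Let $T$ be the diagonal torus. We write $r$ and $i$ for normalized Jacquet functors and normalized induction, with respect to upper triangular parabolic subgroups. They are exact and transitive, preserve admissibility, and satisfy Frobenius reciprocity and the geometric lemma of \cite{BZ}. See \cite[Chapter II]{vigneras} over $k$, and \cite{dat,DHKM} for admissibility over $\OC$.

\begin{defin}
A \emph{word} is a sequence $w=(\chi_1,\dots,\chi_d)$ of distinct smooth characters $K^\times\to k^\times$, called its letters. We attach to it the character
\[
e(w)=\chi_1^{-1}\nu^{(1-d)/2}\otimes\dots\otimes\chi_d^{-1}\nu^{(1-d)/2}
\]
of $T$. For an admissible representation $V$ of $\Gamma$ over $k$ or $\OC$, let $V_w$ be the localization of $r^\Gamma_TV$ at $e(w)$. Over $k$ this is the generalized eigenspace.
\end{defin}

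The normalization of $e(w)$ matches (G3). The functor $V\mapsto V_w$ is exact, takes values in finitely generated modules, and commutes with $\otimes_\OC k$. Twisting $V$ by $\chi\circ\det$ multiplies all letters by $\chi^{-1}$.

\begin{defin}
We call $w$ a \emph{$\chi$-word} if $(\chi_a,\chi_{a+1})=(\chi,\chi\nu)$ for some $a$. We then let $w'$ be the word obtained by exchanging these two letters. For $V$ admissible over $k$, put
\[
\deg V=\dim V_w-\dim V_{w'} .
\]
We say that $V$ is \emph{balanced} if $\deg V=0$ and every subrepresentation has degree $\geq0$. Equivalently, $\deg V=0$ and every quotient has degree $\leq0$.
\end{defin}

In the rest of this section we fix $\chi$ and a $\chi$-word $w$, and work over $k$.

\begin{lemma}\label{l-abelian}
Extensions of balanced representations are balanced. So are the kernel and the cokernel of a map between balanced representations.
\end{lemma}

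\begin{proof}
The degree is additive, and a subrepresentation of an extension is an extension of subrepresentations. This gives the first claim. The image of a map $V_1\to V_2$ has degree $\leq0$ as a quotient of $V_1$, and $\geq0$ as a subrepresentation of $V_2$. So the image, the kernel and the cokernel have degree $0$. Finally, subrepresentations of the kernel lie in $V_1$, and quotients of the cokernel are quotients of $V_2$.
\end{proof}

\begin{lemma}\label{l-induced}
Let $1\leq h\leq d$, and let $\sigma$ be an admissible representation of $GL_h(K)\times GL_{d-h}(K)$. Suppose that $GL_h(K)$ acts through the determinant, with $\chi^{-1}\circ\det$ as its only generalized eigencharacter. Then $V=\ind_{P_h}^\Gamma\sigma$ is balanced.
\end{lemma}

\begin{proof}
The representation $V$ is the normalized induction of a twist $\sigma'$ of $\sigma$, on which $GL_h(K)$ has generalized eigencharacter $(\chi^{-1}\nu^{(h-d)/2})\circ\det$. The Jacquet module of the trivial representation of $GL_h(K)$ is $\nu^{(1-h)/2}\otimes\dots\otimes\nu^{(h-1)/2}$. Hence every word occurring in the Jacquet module of $\sigma'$ begins with
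\begin{equation}\label{e-list}
\chi,\ \chi\nu^{-1},\ \dots,\ \chi\nu^{1-h}.
\end{equation}
This list contains $\chi$. By (H1), it does not contain $\chi\nu$.

Let $L=GL_1^{a-1}\times GL_2\times GL_1^{d-a-1}$, where $a$ is the position of $\chi$ in $w$. Degrees and Lemma \ref{l-abelian} make sense for $L$. By exactness and transitivity of Jacquet functors, it is enough to show that $r_L^\Gamma V$ is balanced. The geometric lemma filters it by pieces indexed by the set $J\subset\{1,\dots,d\}$ of positions occupied by the factor $GL_h$, subject to $a+1\in J\Rightarrow a\in J$. We show that each piece is balanced.

Suppose that $J$ contains both $a$ and $a+1$, or neither. The piece is then a conjugate of a Jacquet module of $\sigma'$, and its words have the letters \eqref{e-list} at the positions $J$. In such a word, $\chi$ sits at a position in $J$ and $\chi\nu$ does not. So neither $w$ nor $w'$ occurs.

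Suppose now that $a\in J$ and $a+1\notin J$. The piece is $i_T^L\Theta$, where $\Theta$ is a conjugate of the Jacquet module of $\sigma'$ to $T$. The $a$-th letter of any word of $\Theta$ belongs to \eqref{e-list}, so $\Theta_{w'}=0$. The Jacquet module of $i_T^L\Theta$ is built from $\Theta$ and its conjugate by the transposition $(a,a+1)$. Hence only the direct summand $i_T^L\Theta_w$ involves $w$ or $w'$. It is a finite successive extension of copies of $i_T^Le(w)$. In $i_T^Le(w)$ the words $w$ and $w'$ occur once each, and $w$ occurs in every nonzero subrepresentation by Frobenius reciprocity. So $i_T^Le(w)$ is balanced.
\end{proof}

\section{Inertia invariants over $\overline\Fm_l$}\label{s-inv}

\begin{prop}\label{p-fiber}
Let $\chi$ be unramified, $w$ a $\chi$-word, and $\LC$ a coefficient system over $k$. For every $j$:
\begin{itemize}
\item[(i)] $H^j(Y,\LC)[\chi]$ is balanced;
\item[(ii)] the subrepresentations of $H^j_Y(X,\LC)[\chi]$ have degree $\leq0$, and its quotients have degree $\geq0$.
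\end{itemize}
\end{prop}

\begin{proof}
(i) By (G2) and Lemma \ref{l-induced}, all the $H^j_c(Y^{=h},\LC)[\chi]$ are balanced. Apply Lemma \ref{l-abelian} to the $\chi$-part of the exact sequence
\[
\cdots\to H^j_c(Y^{=h},\LC)\to H^j(Y^{\geq h},\LC)\to H^j(Y^{\geq h+1},\LC)\to\cdots .
\]
By descending induction on $h$, all the $H^j(Y^{\geq h},\LC)[\chi]$ are balanced.

(ii) Put $\chi^*=\chi^{-1}\nu^{-d}$. By Lemma \ref{l-dual}, $H^j_Y(X,\LC)[\chi]$ is the smooth dual of $H^{2d-j}(Y,\LC^\vee)[\chi^*]$. For admissible $V$, Casselman's duality \cite[II.3.8]{vigneras} says that $r_T^\Gamma(V^\vee)$ is dual to the conjugate of $r_T^\Gamma V$ by the longest Weyl element. Thus
\[
\dim(V^\vee)_w=\dim V_{w^*},\qquad w^*:=(\chi_d^{-1}\nu^{1-d},\dots,\chi_1^{-1}\nu^{1-d}).
\]
The consecutive letters $(\chi,\chi\nu)$ of $w$ become $(\chi^*,\chi^*\nu)$ in $w^*$. So $w^*$ is a $\chi^*$-word and $(w^*)'=(w')^*$. The degree of $V^\vee$ for $w$ is therefore the degree of $V$ for $w^*$. As duality exchanges subrepresentations and quotients, (ii) follows from (i) applied to $\chi^*$, $w^*$ and $\LC^\vee$.
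\end{proof}

\begin{coro}\label{c-main}
Let $\chi:W\to k^\times$ be any smooth character and $w$ a $\chi$-word. The space $C$ of vectors of $\Hb[\chi]$ fixed by $\tau$ satisfies
\[
\dim C_w\leq\dim C_{w'} .
\]
\end{coro}

\begin{proof}
Note that $\chi(\tau)=1$. The twist of Lemma \ref{l-twist} multiplies both the letters and the action of $W$ by $\chi^{-1}$, and it preserves the vanishing in \eqref{e-middle}. So we may assume $\chi=1$, after replacing $V_\xi\otimes k$ by another coefficient system $\LC$. Then \eqref{e-HS} gives
\[
C=\Hb^I[\chi]=H^{d-1}(X_{K^{\nr}},\LC)_\m[\chi].
\]
Localization at $\m$ picks out a direct summand. So by \eqref{e-loc}, $C$ is an extension of a subrepresentation of $H^d_Y(X,\LC)[\chi]$ by a quotient of $H^{d-1}(Y,\LC)[\chi]$. Both have degree $\leq0$ by Proposition \ref{p-fiber}.
\end{proof}

\section{Mazur's principle}\label{s-main}

Let $\Sigma$ be the set of the $d$ characters of $\rhob|_W$, and put $\EC_{\max}=\{\psi\in\Sigma:\psi\nu\in\Sigma\}$. We think of $\psi\in\EC_{\max}$ as a link from $\psi$ to $\psi\nu$. By (H1), these links form no cycle. A subset $\EC\subset\EC_{\max}$ therefore partitions $\Sigma$ into \emph{$\EC$-segments}: the maximal sequences $\psi,\psi\nu,\dots,\psi\nu^{t-1}$ whose terms, except the last, belong to $\EC$.

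Let $\tm$ be a lifting and $\Lambda$ a stable lattice of $\rho_\tm$. By (H2), its reduction is $\rhob$. By (H3), $\Lambda=\bigoplus_{\psi\in\Sigma}\Lambda[\psi]$ with summands of rank one. The eigenvalues of $\tau$ are congruent to $1$ and are permuted by $\zeta\mapsto\zeta^q$. Each of them thus satisfies $\zeta^{q^j-1}=1$ for some $1\leq j\leq d$, and equals $1$ by (H1). As $l>d$, the operator $N_{\tm,v}=\log\tau$ preserves $\Lambda$ and reduces to $\overline N_{\m,v}=\log\rhob(\tau)$. It preserves the isotypic components of $I'$, and $\phi N_{\tm,v}\phi^{-1}=q^{-1}N_{\tm,v}$. Hence it maps $\Lambda[\psi]$ to $\Lambda[\psi\nu]$.

\begin{nota}
We put
\[
\EC(\tm)=\{\psi\in\Sigma:N_{\tm,v}\,\Lambda[\psi]\neq0\},\qquad
\EC(\m)=\{\psi\in\Sigma:\overline N_{\m,v}\,\rhob[\psi]\neq0\},
\]
so that $\EC(\m)\subset\EC(\tm)\subset\EC_{\max}$. For an ordering $w$ of $\Sigma$, let $\EC(w)$ be the set of $\psi\in\EC_{\max}$ which come before $\psi\nu$ in $w$.
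\end{nota}

The Jordan blocks of $\overline N_{\m,v}$ correspond to the $\EC(\m)$-segments. In the same way, the Weil--Deligne representation of $\rho_\tm$ at $v$ is
\begin{equation}\label{e-WD}
\rho_{\tm,v}\simeq\bigoplus\Sp_t(\widetilde\psi).
\end{equation}
The sum is over the $\EC(\tm)$-segments $\psi,\dots,\psi\nu^{t-1}$, and $\widetilde\psi$ is the lift of $\psi$ carried by $\Lambda[\psi]$.

\begin{lemma}\label{l-support}
For every ordering $w$ of $\Sigma$, the $\OC$-module $H_w$ is finite free, its reduction is $\Hb_w$, and
\[
H_w\otimes\Ql\simeq\bigoplus_{\EC(\tm)\subset\EC(w)}M_\tm .
\]
\end{lemma}

\begin{proof}
The first two claims follow from (H4) and the properties of $V\mapsto V_w$. By (G3), $\pi_{\tm,v}$ is induced from twisted Steinberg representations, one for each summand of \eqref{e-WD}. The one attached to $\Sp_t(\widetilde\psi)$ has a one-dimensional Jacquet module, with letters $(\widetilde\psi,\widetilde\psi\nu,\dots,\widetilde\psi\nu^{t-1})$ in this order. By the geometric lemma, the characters of $r_T^\Gamma\pi_{\tm,v}$ are the shuffles of these sequences, each occurring once. Their reductions are the orderings of $\Sigma$ which respect the order within each $\EC(\tm)$-segment. These are the $w$ with $\EC(\tm)\subset\EC(w)$.
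\end{proof}

\begin{lemma}\label{l-word}
Let $\chi\in\EC\subset\EC_{\max}$. There is an ordering $w$ of $\Sigma$ which is a $\chi$-word, with $\EC(w)=\EC$ and $\EC(w')=\EC\setminus\{\chi\}$.
\end{lemma}

\begin{proof}
Cut each $\EC_{\max}$-segment into its $\EC$-segments. List these from last to first, keeping the order within each of them, and concatenate the lists. In the resulting word, $\psi$ immediately precedes $\psi\nu$ if $\psi\in\EC$, and comes after it if $\psi\in\EC_{\max}\setminus\EC$. Exchanging two adjacent letters changes the relative order of no other pair.
\end{proof}

\begin{thm}[Mazur's principle]\label{t-main}
Assume {\rm(H1)--(H4)}, and let $t_1\geq\dots\geq t_r$ be the sizes of the Jordan blocks of $\overline N_{\m,v}$. There is a lifting $\tm\subset\m$, of level $U^v$ away from $v$, with $\EC(\tm)=\EC(\m)$. In particular
\[
\rho_{\tm,v}\simeq\Sp_{t_1}(\chi_{v,1})\oplus\dots\oplus\Sp_{t_r}(\chi_{v,r}),
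\]
where the $d$ characters $\chi_{v,i}\nu^j$, $0\leq j<t_i$, are pairwise distinct, even modulo $l$.
\end{thm}

\begin{proof}
Choose a lifting $\tm$ with $\EC(\tm)$ minimal for inclusion, and suppose that there is $\chi\in\EC(\tm)\setminus\EC(\m)$. Let $w$ be given by Lemma \ref{l-word} for $\EC=\EC(\tm)$.

By Lemma \ref{l-support}, $\Hb_w$ is a nonzero finite-dimensional representation of $\gal(\overline F/F)$. By (G3) and (H2), all its Jordan--H\"older factors are isomorphic to $\rhob$, so it contains a copy of $\rhob$. Since $\chi\notin\EC(\m)$, the line $\rhob[\chi]$ is killed by $\overline N_{\m,v}$, and is therefore fixed by $\tau$. As $V\mapsto V_w$ is exact, the kernel $C$ of $\tau-1$ on $\Hb[\chi]$ satisfies $C_w\neq0$.

Corollary \ref{c-main} gives $C_{w'}\neq0$, hence $\Hb_{w'}\neq0$. By Lemma \ref{l-support}, there is a lifting $\tm'$ with
\[
\EC(\tm')\subset\EC(w')=\EC(\tm)\setminus\{\chi\}.
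\]
This contradicts minimality. Hence $\EC(\tm)=\EC(\m)$, and the rest follows from \eqref{e-WD} and (H3).
\end{proof}

\section{The number of liftings}\label{s-count}

This section is not needed for Theorem \ref{t-main}. We use Deligne's weights in addition to the same exact sequence, in order to add one link.

\begin{lemma}\label{l-zero}
Let $w$ be a $\chi$-word and $V$ an admissible representation of $\Gamma$ over $k$. If every subrepresentation of $V$ has degree $0$, then $V_w=V_{w'}=0$.
\end{lemma}

\begin{proof}
Every subquotient of $V$ has degree $0$. Suppose that $V_w\neq0$. By Frobenius reciprocity, $V$ has a quotient $V_1\subset i_T^\Gamma e(w)$ in which $w$ occurs. With $L$ as in \S\ref{s-rep}, the $GL_2$-factor of $i_T^Le(w)$ is a twist of the representation induced from $\nu^{1/2}\otimes\nu^{-1/2}$. So $i_T^Le(w)$ has a one-dimensional quotient, whose Jacquet module is $e(w')$. Inducing the kernel to $\Gamma$ gives $V_2\subset i_T^\Gamma e(w)$ in which $w$ occurs and $w'$ does not. As $w$ occurs only once in $i_T^\Gamma e(w)$, it occurs in $V_1\cap V_2$. This subquotient of $V$ has degree $1$, a contradiction. So $V_w=0$, and $V_{w'}=0$ because $\deg V=0$.
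\end{proof}

\begin{prop}\label{p-count}
For every $\chi\in\EC_{\max}\setminus\EC(\m)$ there is a lifting with $\EC(\tm)=\EC(\m)\cup\{\chi\}$. The number of liftings is therefore at least
\[
1+\#\bigl(\EC_{\max}\setminus\EC(\m)\bigr)\ \geq\ 1+\max_\tm\delta(\tm).
\]
\end{prop}

\begin{proof}
The cuts in the blocks of $N_{\tm,v}$ are the elements of $\EC(\tm)\setminus\EC(\m)$. So the second assertion follows from the first and from Theorem \ref{t-main}.

Suppose that the first assertion fails for $\chi$. Take $w$ as in Lemma \ref{l-word} for $\EC=\EC(\m)\cup\{\chi\}$, and write $V_\star=V_w\oplus V_{w'}$. By Lemma \ref{l-support}, the liftings contributing to $H_w$ and to $H_{w'}$ are the same, namely those with $\EC(\tm)=\EC(\m)$. Such liftings exist by Theorem \ref{t-main}. Hence
\begin{equation}\label{e-deg0}
\deg\Hb[\chi]=0,\qquad\Hb[\chi]_w\neq0.
\end{equation}
By Lemma \ref{l-twist} we may assume $\chi=1$, after replacing $V_\xi$ by a twist $\LC$ of finite order. Write
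\[
\cdots\to D^j\to A^j\to C^j\to D^{j+1}\to\cdots
\]
for the $\chi$-part of \eqref{e-loc} over $\OC$, localized at $\m$, with $A^j=H^j(Y,\LC)_\m[\chi]$. We use bars for the same sequence with coefficients $\LC\otimes k$. By \eqref{e-middle} and \eqref{e-HS},
\[
C^{d-1}=H^I[\chi],\qquad C^d=H_I[\chi\nu](-1),\qquad\overline C^{\,d-2}=\overline C^{\,d+1}=0.
\]

a) \emph{$D^d_\star$ is torsion free and $A^{d+1}_\star=0$.} The map $\overline D^{\,d-1}\to\overline A^{\,d-1}$ is injective and $\overline D^{\,d+1}\to\overline A^{\,d+1}$ is surjective. By Proposition \ref{p-fiber}, all subrepresentations of $\overline D^{\,d-1}$ and all quotients of $\overline A^{\,d+1}$ have degree $0$. Lemma \ref{l-zero} gives $\overline D^{\,d-1}_\star=\overline A^{\,d+1}_\star=0$. The claim follows from the universal coefficient sequences and Nakayama's lemma.

b) \emph{The maps $C^{d-1}_\star\to H[\chi]_\star$ and $H[\chi\nu]_\star\to C^d_\star$ are bijective.} The first is injective with torsion-free cokernel, and the second is surjective with torsion-free source. So we may invert $l$, and it suffices to see that the monodromy operator kills $M_\tm[\chi]$ when $\chi\notin\EC(\tm)$. In that case the lift $\widetilde\chi$ of $\chi$ ends a block of \eqref{e-WD}, and the lift of $\chi\nu$ begins another one. By purity, the weight of the latter is at least that of $\widetilde\chi$. So $\widetilde\chi\nu$ does not occur in $M_\tm$, which proves the claim.

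c) \emph{The maps $C^{d-1}_\star\to D^d_\star$ and $A^d_\star\to C^d_\star$ are zero.} By a) and b) their targets are torsion free, so we may again invert $l$. We compare weights for the untwisted Frobenius. The sheaf $\LC$ is pure, of weight $\omega$ say, since up to a Tate twist $V_\xi\otimes\Ql$ is a summand of the cohomology of an abelian scheme \cite[\S III.2]{HT}. By \cite[3.3.4]{deligne-weil}, the weights of $A^d$ are $\leq d+\omega$. By the same bound and Lemma \ref{l-dual}, those of $D^d$ are $\geq d+\omega$. Each $\rho_{\tm,v}$ is pure of weight $d-1+\omega$. So the weights of $C^{d-1}$ are $\leq d-1+\omega$, and those of $C^d$ are $\geq d+1+\omega$.

It follows that $A^{d-1}_\star\to H[\chi]_\star$ is surjective and that $H[\chi\nu]_\star\to D^{d+1}_\star$ is bijective. Reducing, we find that
\[
\overline A^{\,d-1}_\star\to\Hb[\chi]_\star\ \text{ is surjective},\qquad
\Hb[\chi\nu]_\star\to\overline D^{\,d+1}_\star\ \text{ is injective}.
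\]
These maps come from maps of representations of $\Gamma$. By Proposition \ref{p-fiber}, the quotients of $\Hb[\chi]$ and the subrepresentations of $\Hb[\chi\nu]$ thus have degree $\leq0$.

Finally, $\Hb[\chi]\simeq\Hb[\chi\nu]$ as representations of $\Gamma$. Indeed, by (H2) some $g\in\gal(\overline F/F)$ has a nonzero matrix coefficient from $\rhob[\chi]$ to $\rhob[\chi\nu]$. Apply $g$ to $\Hb[\chi]$ and project to $\Hb[\chi\nu]$. This map commutes with $\Gamma$, and it is bijective because each $\Hb^{\Gamma_n}$ is a successive extension of copies of $\rhob$.

So the subrepresentations and the quotients of $\Hb[\chi]$ all have degree $\leq0$. As the total degree is $0$, they all have degree $0$. Lemma \ref{l-zero} now contradicts \eqref{e-deg0}.
\end{proof}

\end{document}
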